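\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ical}{\mathcal I}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Truncated group rings and the universal cover]{On truncated fundamental group rings and the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Beilinson describes the group ring of the fundamental group of a space $X$, taken modulo the $(n+1)$st power of its augmentation ideal, by means of a relative homology group of $X^n$. Looijenga proved it over the integers, with an explicit isomorphism and a connectivity statement.

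We give a short proof of that version. Once the last factor of $X^n$ is replaced by the universal cover, the isomorphism can be read off from the homology sequences of three triples.
\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this note is to give an elementary proof of a theorem of Beilinson, in the sharp form obtained by Looijenga (\cite{looijenga}, Thm.\ 1.1). Informally, it says the following.

Let $a$ and $b$ be points of a connected CW complex $X$. The free abelian group $M$ on the homotopy classes of paths from $a$ to $b$ is a module over $\ZZ\pi_1(X,b)$, and so is filtered by the powers of the augmentation ideal $\Ical$. Call $(x_1,\dots,x_n)\in X^n$ degenerate if two neighbors in the sequence $a,x_1,\dots,x_n,b$ coincide. Then $X^n$ is $(n-1)$-connected relative to the degenerate locus, and the $n$th homology group of this pair is $M/\Ical^{n+1}M$, except that for $a=b$ the constant path must be divided out as well.

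Proofs of Beilinson's theorem are given by Goncharov \cite{goncharov}, Deligne-Goncharov (\cite{dg}, Prop.\ 3.4) and Burgos Gil-Fres\'an \cite{bf}. They use sheaves and proceed by induction, projecting $X^n$ onto one of its factors. Looijenga also uses this projection. Its spectral sequence leads him to complexes made from the cellular chains of the universal cover, whose homology he computes separately for $a=b$ and for $a\ne b$. The explicit map in his statement had been studied by Enriquez-Lecomte \cite{el}, who show by subdividing simplices that it vanishes on $\Ical^{n+1}M$. For a recent application and a cyclic variant of the theorem, see Dupont-Hain (\cite{dh}, \S 9).

Our proof lets the last coordinate run over the universal cover. This makes the truncation disappear: the resulting homology group is $M$ (modulo the constant path if $a=b$), whatever the value of $n$. The group we are after is the quotient of this one by a certain subgroup, and raising $n$ by one multiplies that subgroup by $\Ical$. Each of these three assertions comes from the exact sequence of a triple. No sheaves or spectral sequences occur, the cases $a=b$ and $a\ne b$ are treated together, and the vanishing on $\Ical^{n+1}M$ needs no argument of its own. The connectivity is obtained by a direct deformation.

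Some ingredients have precedents. The auxiliary pair that we call $A_n$, and its comparison with the pair of the theorem by an exact sequence, appear in \cite{goncharov} and \cite{looijenga}. Its connectivity is part of Lemma 4.4 of \cite{looijenga} and is proved anew below. Esnault-Wittenberg (\cite{ew}, \S 4) replace the base point in Beilinson's construction by the universal cover, for a $K(\pi,1)$ and with a different aim. We assume no result from these papers.

\smallskip
In what follows $X$ is a connected CW complex, subdivided if necessary so that $a$ and $b$ are $0$-cells. Products carry the compactly generated topology, homology is integral, and paths are composed from right to left.

\section{The Beilinson isomorphism}
Write $\pi_X(a,b)$ for the set of homotopy classes of paths from $a$ to $b$ and put $M:=\ZZ\pi_X(a,b)$. The group $\pi:=\pi_1(X,b)$ acts on the left of $M$, and $\Ical\subset\ZZ\pi$ denotes the augmentation ideal. (If $\Ical_a$ is the augmentation ideal of $\ZZ\pi_1(X,a)$, then $\Ical^kM=M\Ical_a^k$, so the choice of side is immaterial.)

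With the convention $x_0:=a$, we define for $n\ge 0$ the subspaces
\[
X(n)^a:=\bigcup_{i=1}^n\,(x_i=x_{i-1}),\qquad X(n)^a_b:=X(n)^a\cup(x_n=b)
\]
of $X^n$, and the pairs
\[
A_n:=(X^n,X(n)^a),\qquad B_n:=(X^n,X(n)^a_b).
\]
In particular $X^0$ is a point, $X(0)^a$ is empty, and $X(0)^a_b$ is empty unless $a=b$.

Let $\triangle^n\subset\RR^n$ be the simplex $0=t_0\le t_1\le\dots\le t_n\le 1$. For a path $\g$ from $a$ to $b$, the singular simplex $t\mapsto(\g(t_1),\dots,\g(t_n))$ has its boundary in $X(n)^a_b$. Its class $\triangle^n[\g]\in H_n(B_n)$ is unchanged by a homotopy of $\g$, and $[\g]\mapsto\triangle^n[\g]$ extends to a homomorphism
\[
\tilde\kappa_n:M\to H_n(B_n).
\]

\begin{theorem}[Beilinson; in this form \cite{looijenga}, Thm.\ 1.1]\label{thm:main}
For every $n\ge 1$ the pair $B_n=(X^n,X(n)^a_b)$ is $(n-1)$-connected, and $\tilde\kappa_n$ induces a surjection
\[
\kappa_n:M/\Ical^{n+1}M\to H_n(X^n,X(n)^a_b).
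\]
If $a\ne b$, then $\kappa_n$ is an isomorphism. If $a=b$, then its kernel is $\ZZ 1_a$, where $1_a$ is the class of the constant path.
\end{theorem}

A homotopy of maps that fixes $a$ and $b$, when applied to all coordinates, respects the loci above. So the theorem depends only on the homotopy type of $X$ relative to $\{a,b\}$. We may therefore replace $X$ by the realization of its singular simplicial set (\cite{milnor} and \cite{hatcher}, Prop.\ 0.19). The universal cover is then simplicial as well. Since realization preserves finite products and equalizers (\cite{gz}, Ch.\ III), all the subspaces used below are subcomplexes.

We also recall that an $(n-1)$-connected CW pair $(Z,Z')$ is homotopy equivalent relative to $Z'$ to one without relative cells of dimension $<n$ (\cite{hatcher}, Prop.\ 4.15). This and excision give two standard facts.
\begin{enumerate}
\item[(a)] If $K$ and $L$ are subcomplexes of a CW complex, then $(L,K\cap L)\subset(K\cup L,K)$ induces an isomorphism on homology. If the first pair is $m$-connected, then so is the second. We say that $K\cup L$ arises from $K$ by \emph{attaching} the pair $(L,K\cap L)$.
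\item[(b)] Let $P$ be an $(n-1)$-connected CW pair and $\hat P\to P$ a regular covering with group $\pi$. Then $H_k(\hat P)=H_k(P)=0$ for $k<n$, and $H_n(\hat P)\to H_n(P)$ has kernel $\Ical H_n(\hat P)$.
\end{enumerate}
For (b), we may assume that the cellular chain complex $C_\bullet$ of $\hat P$ begins in degree $n$. That of $P$ is $C_\bullet/\Ical C_\bullet$, and reduction modulo $\Ical$ preserves the cokernel of $C_{n+1}\to C_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof we allow $n=0$.
\vskip2mm

\emph{Step 1: $A_n$ and $B_n$ are $(n-1)$-connected.}

We use induction, there being nothing to prove for $n=0$. Let $n\ge1$, put $C:=X(n-1)^a\times X$, and let $Y$ be either $X(n)^a$ or $X(n)^a_b$. We get $X(n)^a$ from $C$ by attaching a copy of $A_{n-1}$, namely the locus $x_n=x_{n-1}$. We get $X(n)^a_b$ from $X(n)^a$ by attaching a copy of $B_{n-1}$, namely the locus $x_n=b$. By (a), the pair $(Y,C)$ is therefore $(n-2)$-connected.

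Let $f=(f_1,\dots,f_n):(D^k,\p D^k)\to(X^n,Y)$ be a map with $k\le n-1$. As $\dim\p D^k\le n-2$, we may assume after a homotopy of maps of pairs that $f(\p D^k)\subset C$. Since $C$ imposes no condition on the last coordinate, this remains true under any homotopy of $f_n$. Any two maps from a disk to $X$ are homotopic, so we can deform $f_n$ to $f_{n-1}$ (where $f_0$ is constant equal to $a$). This moves all of $D^k$ into $Y$, as required.
\vskip2mm

We now bring in the universal cover $p:\hat X\to X$. A point of $\hat X$ is a homotopy class of paths ending at $b$, and $p$ gives its initial point. Let $\hat b\in\hat X$ be the class of the constant path. Put
\[
E_n:=\{(x_1,\dots,x_n;y)\in X^n\times\hat X\ :\ p(y)=x_n\},
\]
a regular covering of $X^n$ with group $\pi$. Let $U_n\subset E_n$ be the preimage of $X(n)^a$, let $V_n\subset E_n$ be the locus $y=\hat b$, and define
\[
\hat A_n:=(E_n,U_n),\qquad R_n:=(E_n,U_n\cup V_n).
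\]
Since $E_0=\pi_X(a,b)$, we have $H_0(\hat A_0)=M$. The natural map $q:M\to H_0(R_0)$ is onto, with kernel $0$ if $a\ne b$ and $\ZZ1_a$ if $a=b$.

By omitting the redundant coordinate $x_{n+1}=p(y)$, we identify $E_{n+1}$ with $X^n\times\hat X$. Then $E_n\subset E_{n+1}$ is the locus $x_{n+1}=x_n$, and $V_{n+1}=X^n\times\{\hat b\}$. If we put $W_n:=X(n)^a\times\hat X$, then
\begin{equation}\label{eqn:loci}
\begin{aligned}
U_{n+1}&=W_n\cup E_n, & W_n\cap E_n&=U_n,\\
V_{n+1}\cap E_n&=V_n, & V_{n+1}\cap U_{n+1}&=X(n)^a_b\times\{\hat b\}.
\end{aligned}
\end{equation}
\vskip2mm

\emph{Step 2: There is a boundary isomorphism $\p:H_{n+1}(R_{n+1})\to H_n(R_n)$.}

Consider the triple
\[
E_{n+1}\ \supset\ U_{n+1}\cup V_{n+1}\ \supset\ W_n\cup V_{n+1}.
\]
By \eqref{eqn:loci}, the middle space arises from the smallest one by attaching $R_n$. The outer pair is $A_n\times(\hat X,\hat b)$. The homology of $A_n$ vanishes in degrees $<n$ by Step 1, and that of $(\hat X,\hat b)$ in degrees $<2$. By the K\"unneth formula, that of the outer pair vanishes in degrees $\le n+1$. So the boundary map $\p$ of this triple is an isomorphism in the stated degree.
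\vskip2mm

\emph{Step 3: There is a $\pi$-equivariant boundary map $\p:H_{n+1}(\hat A_{n+1})\to H_n(\hat A_n)$ with image $\Ical H_n(\hat A_n)$.}

Consider the $\pi$-invariant triple
\[
E_{n+1}\ \supset\ U_{n+1}\ \supset\ W_n.
\]
Here the middle space arises from the smallest one by attaching $\hat A_n$, and the outer pair is $A_n\times\hat X$. This gives the exact sequence
\[
H_{n+1}(\hat A_{n+1})\xrightarrow{\ \p\ }H_n(\hat A_n)\longrightarrow H_n(A_n\times\hat X).
\]
By Step 1 and the K\"unneth formula, projection identifies the last group with $H_n(A_n)$. The second arrow then becomes the map induced by the covering $\hat A_n\to A_n$. By (b), its kernel is $\Ical H_n(\hat A_n)$.
\vskip2mm

\emph{Step 4: Determination of the image and the kernel of $\tilde\kappa_n$.}

Our last triple is
\[
E_{n+1}\ \supset\ U_{n+1}\cup V_{n+1}\ \supset\ U_{n+1}.
\]
By \eqref{eqn:loci}, the middle space arises from the smallest one by attaching $B_n$. The outer pair is $\hat A_{n+1}$, and $H_n(\hat A_{n+1})=0$ by Step 1 and (b). Writing $\delta$ for the boundary map of this triple, we find that the top row of the following diagram is exact:
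\begin{equation}\label{eqn:diagram}
\begin{CD}
H_{n+1}(\hat A_{n+1}) @>>> H_{n+1}(R_{n+1}) @>{\delta}>> H_n(B_n) @>>> 0\\
@V{\p^{n+1}}VV @V{\cong}V{\p^{n+1}}V\\
M @>{q}>> H_0(R_0)
\end{CD}
\end{equation}
The vertical arrows are the iterates of the maps of Steps 3 and 2. The square commutes because the triple of Step 3 is contained in that of Step 2. By Step 3, the left vertical arrow has image $\Ical^{n+1}M$. Hence
\[
\delta\circ(\p^{n+1})^{-1}\circ q:M\to H_n(B_n)
\]
is onto and has kernel $\Ical^{n+1}M+\ker q$. It remains to show that this map is $\pm\tilde\kappa_n$.

Let $\g$ be a path from $a$ to $b$ and $\hat\g$ its lift that ends at $\hat b$. The singular simplex
\[
\sigma_n(\g):\triangle^n\to E_n,\qquad t\mapsto\big(\g(t_1),\dots,\g(t_n);\hat\g(t_n)\big)
\]
is a relative cycle for $R_n$, and $\sigma_0(\g)$ is the point $\hat\g(0)=[\g]$ of $E_0$. The faces of $\sigma_{n+1}(\g)$ are as follows:
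\begin{itemize}
\item the faces $t_i=t_{i-1}$ with $1\le i\le n$ lie in $W_n$;
\item the face $t_{n+1}=t_n$ lies in $E_n$ and is $\sigma_n(\g)$;
\item the face $t_{n+1}=1$ lies in $V_{n+1}$ and is the simplex defining $\triangle^n[\g]$.
\end{itemize}
Therefore
\[
\p[\sigma_{n+1}(\g)]=\pm[\sigma_n(\g)]\quad\text{and}\quad\delta[\sigma_{n+1}(\g)]=\pm\triangle^n[\g],
\]
with signs that depend only on $n$. Iterating the first identity gives $\p^{n+1}[\sigma_{n+1}(\g)]=\pm q[\g]$. The second then gives $\delta\circ(\p^{n+1})^{-1}\circ q=\pm\tilde\kappa_n$.
\end{proof}

\begin{remark}
Since $H_{n-1}(B_n)=0$, the universal coefficient theorem gives $H^n(B_n;F)=\operatorname{Hom}(H_n(B_n),F)$ for any abelian group $F$. Taking for $F$ a field, we recover the cohomological form of the theorem found in \cite{dg}.
\end{remark}

\section{The untruncated group ring}
The proof also shows where the truncation comes from: it is the effect of pushing the last coordinate down from $\hat X$ to $X$.

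\begin{corollary}
For every $n\ge 1$, the assignment $[\g]\mapsto[\sigma_n(\g)]$ identifies $H_n(R_n)$ with $M$ if $a\ne b$, and with $M/\ZZ1_a$ if $a=b$. Under this identification and that of Theorem \ref{thm:main}, the projection $R_n\to B_n$ induces reduction modulo $\Ical^{n+1}M$.
\end{corollary}
\begin{proof}
The isomorphism $\p^n:H_n(R_n)\to H_0(R_0)$ takes $[\sigma_n(\g)]$ to $\pm q[\g]$, and the projection takes $[\sigma_n(\g)]$ to $\triangle^n[\g]$.
\end{proof}

\begin{example}
We illustrate diagram \eqref{eqn:diagram} for $n=1$, $X=\RR/\ZZ$ and $a=b=0$, so that $M=\ZZ[g,g^{-1}]$. Here $E_2$ is the cylinder $\RR/\ZZ\times\RR$, and $U_2$ is the union of the line $x_1=0$ and the helix $E_1$. These two curves cut the cylinder into parallelograms, which form a basis of $H_2(\hat A_2)$. The map $\p$ takes a parallelogram to the difference of two consecutive turns of the helix, and takes a turn to the difference of its end points. So the images of the parallelograms in $M$ are the elements $\pm g^k(g-1)^2$ with $k\in\ZZ$, which span $\Ical^2$.
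\end{example}

\end{document}
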